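\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Weyl groups, fixed point sets and Euler characteristics of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that hyperbolic manifolds of large even dimension cannot combine a large symmetry group with a small Euler characteristic. If an irreducible Weyl group $W$ of rank at least a fixed multiple of $n$ acts faithfully on a finite volume hyperbolic manifold $M$ of even dimension $n$, then $|\chi(M)|\ge |W|^{1/2-o(1)}$. Thus the Euler characteristic of such manifolds grows superexponentially with the dimension. We assume neither arithmeticity nor anything about the type of the action. The result follows from a general bound on the $p$-ranks of the symmetry group. The proof makes use of twisted Lefschetz numbers and of a collar theorem whose constants do not depend on the dimension.
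\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{FT} Felikson and Tumarkin turned the presentations of Weyl groups found by Barot and Marsh~\cite{BM} into a construction of hyperbolic manifolds of dimension at most $7$. Each of their manifolds carries an action of a Weyl group whose rank exceeds the dimension, and some of them are very small: $D_5$ acts on a $4$-manifold with $\chi=2$, and $E_7$ acts on a $6$-manifold with $\chi=-52$. This is remarkable since, as they point out, one expects symmetry and smallness to exclude each other.

The goal of this paper is to prove that in high dimensions they do. Every finite group is the symmetry group of some hyperbolic $n$-manifold~\cite{BL} (see~\cite{KS,BC} for arithmetic examples), so the question is how large the manifold has to be. For arithmetic manifolds the volume grows superexponentially with $n$~\cite{Be04,BE}, and conjecturally the same holds for all hyperbolic manifolds, see the survey~\cite{Be14}. Without arithmeticity, the general lower bound available in even dimensions is the one given by the Gauss--Bonnet formula, that is $|\chi(M)|\ge1$; see~\cite{BB}. The known estimates do not improve when a Weyl group of rank about $n$ is present. The bound of Adeboye and Wei~\cite{AW} for the volume of the quotient orbifold is of size $\exp(-cn^2\log n)$, far below $1/|W|$. Divisibility arguments alone are of no help either, as $\Sym_{n+2}$ acts on the $n$-sphere, which has $\chi=2$.

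Our main result establishes superexponential growth of the Euler characteristic for these manifolds. Recall that an irreducible Weyl group of rank $m$ contains the symmetric group $\Sym_m$.

\medskip\noindent
{\bf Theorem~\ref{weyl}.} {\it There is an absolute constant $c>0$ with the following property. If $\Sym_m$, $m\ge2$, acts faithfully by isometries on a finite volume hyperbolic manifold $M$ of even dimension $n$, then}
$$
|\chi(M)|\ \ge\ \left(\frac{c\,m^2}{(n+m)\log m}\right)^{m/2}.
$$

Here $M$ may be closed or cusped, orientable or not, arithmetic or not. For fixed $\alpha>0$ and an irreducible Weyl group $W$ of rank $m\ge\alpha n$ the theorem gives $|\chi(M)|\ge|W|^{1/2-o(1)}$ as $n\to\infty$. If $m\ge(1+\alpha)n$, then the volume itself grows superexponentially.

Theorem~\ref{weyl} is derived from a restriction valid for all symmetry groups.

\medskip\noindent
{\bf Theorem~\ref{rank}.} {\it There is an absolute constant $C$ with the following property. If $p$ is a prime and $(\Z/p)^s$ acts faithfully by isometries on a finite volume hyperbolic manifold $M$ of even dimension $n$, then}
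$$
s\ \le\ \ord_p\chi(M)+C\sqrt{n\log p+\log|\chi(M)|}.
$$

In particular, a Weyl group acting on an $n$-manifold of bounded Euler characteristic has rank $O(\sqrt n)$. So the phenomenon of~\cite{FT}, where the rank exceeds the dimension while $\chi$ is small, is confined to low dimensions.

The proof descends along a chain of fixed point sets, as is customary for torus actions in positive curvature~\cite{GS,Wi}. Even-dimensional totally geodesic suborbifolds were used to estimate volumes of arithmetic manifolds in~\cite{BE}. To compare consecutive members of the chain we need two new inequalities. The first one shows that we never lose much.

\medskip\noindent
{\bf Theorem~\ref{fixed} (Fixed Point Inequality).} {\it Let $g$ be an orientation-preserving isometry of order $q\ge2$ of an orientable finite volume hyperbolic manifold $M$ of even dimension $n$. Then
$$
\sum_F|\chi(F)|\ \le\ q^{14n}\,|\chi(M)|,
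$$
where $F$ runs over the components of the fixed point set of $g$.}
\medskip

Bounds on fixed point sets that are linear in the volume are usually obtained from the Margulis lemma, see e.g.~\cite{Sa}. The classical estimates of the Margulis constant lose a factor of order at least $\exp(cn^2)$, which is too much for us. We use instead Lefschetz numbers with twisted coefficients, as in~\cite{RS}, and the vanishing theorem of Vogan and Zuckerman~\cite{VZ}. The new point is the choice of coefficients: we construct a virtual representation of small total dimension, with cohomology essentially in the middle degree, to whose Lefschetz number all fixed components contribute with the same sign.

The second inequality (Collar Property, Theorem~\ref{collar}) shows that we gain an exponential factor whenever the codimension is a small fraction of the dimension. It says that all but an exponentially small part of an embedded totally geodesic submanifold of dimension at least $3n/4$ has a collar of universal width. Collars and volume estimates for hypersurfaces go back to Basmajian~\cite{Ba} and Miyamoto~\cite{Mi}, see also~\cite{BK,BB}; we need large codimension and constants independent of $n$.

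We do not prove the conjectured growth for manifolds without symmetries, and in odd dimensions we obtain the analogue of Theorem~\ref{weyl} only when a transposition acts as a reflection.

\bigskip

The paper is organized as follows. Section~\ref{background} collects the facts we need on cusps, characters and twisted cohomology. In Section~\ref{sec fixed} we construct the virtual character mentioned above and prove the Fixed Point Inequality. Section~\ref{sec collar} is devoted to the Collar Property. In Section~\ref{sec groups} we combine the two and prove Theorems~\ref{rank} and~\ref{weyl}. Finally, Section~\ref{sec odd} treats odd dimensions.

\section{Hyperbolic manifolds and their cohomology}
\label{background}

\subsection{Volumes and cusps}
By a \emph{hyperbolic manifold} we mean a connected complete manifold $M=\H^n/\Gamma$, $n\ge2$, of curvature $-1$ and finite volume. All actions are by isometries.

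Denote by $s_n$ the volume of the unit $n$-sphere, by $\omega_n$ the volume of the Euclidean unit $n$-ball, and by $b_n(t)$ the volume of a ball of radius $t$ in $\H^n$. Then
\begin{equation}\label{balls}
s_n=2\pi\omega_{n-1},\qquad \omega_nt^n\le b_n(t)\le\omega_n\sinh^nt .
\end{equation}
Define the \emph{normalized volume} by $v(M)=2\vol(M)/s_n$. For even $n$ the Gauss--Bonnet formula (see~\cite{KZ} for the cusped case) reads
\begin{equation}\label{GB}
\chi(M)=(-1)^{n/2}\,v(M).
\end{equation}

The symmetry group of $M$ is finite. Removing small cusp neighborhoods of equal volume, we obtain an invariant \emph{compact core} $M_0$, onto which $M$ deformation retracts equivariantly. Every component of $\partial M_0$ is a closed flat manifold. The fixed point set of an isometry is a finite disjoint union of properly embedded totally geodesic submanifolds, and those of dimension at least $2$ have finite volume.

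The next lemma is a weak form of the horoball packing estimate of~\cite{Ke}.

\begin{lemma}\label{cusps}
The number of cusps of $M$ is at most $\pi(n-1)2^{n-1}v(M)$.
\end{lemma}

\begin{proof}
Enlarge disjoint cusp neighborhoods one after another until each of them touches itself or another one. Lift one of them to the horoball $\{h>1\}$ in the upper half-space. It is tangent to a lifted horoball of Euclidean diameter $1$. The non-trivial elements of the stabilizer of $\infty$ are parabolic, so they move this horoball off itself. Hence the flat section of the cusp contains an embedded ball of radius $1/2$, and the cusp has volume at least $\omega_{n-1}2^{1-n}/(n-1)$. Now use~\eqref{balls}.
\end{proof}

\subsection{Characters of the odd orthogonal group}
Let $n=2d$. An element of $\SO(n)\subset\SO(n+1,\C)$ has eigenvalues $1,e^{\pm i\theta_1},\dots,e^{\pm i\theta_d}$, and we put $x_j=2\cos\theta_j$. Consider the monic polynomials $P_a$ of degree $a$ in $x=2\cos\theta$ given by
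$$
P_a(x)=\frac{\sin(a+\frac12)\theta}{\sin\frac12\theta},\qquad a\ge0.
$$
They are orthonormal for the probability measure $d\mu=\frac1\pi(1-\cos\theta)\,d\theta$ on $[0,\pi]$, and
\begin{equation}\label{rec}
P_0=1,\qquad xP_0=P_1-P_0,\qquad xP_a=P_{a+1}+P_{a-1}\quad(a\ge1).
\end{equation}
For polynomials $Q_1,\dots,Q_d$ in one variable define the symmetric polynomial
$$
[Q_1,\dots,Q_d](x_1,\dots,x_d)=\frac{\det\big(Q_i(x_j)\big)}{\prod_{i<j}(x_i-x_j)} .
$$
It is multilinear and alternating in the $Q_i$. Up to sign, it is the determinant of the matrix of divided differences $Q_i[x_1,\dots,x_j]$. Hence its value at a point $(x_1,\dots,x_d)$, possibly with repeated coordinates, depends only on the classes of the $Q_i$ modulo $\prod_j(x-x_j)$.

Let $V_\lambda$ be the irreducible representation of $\SO(n+1,\C)$ with highest weight $\lambda_1\ge\dots\ge\lambda_d\ge0$. By the Weyl character formula, its character is
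\begin{equation}\label{weylchar}
\ch_\lambda=[P_{a_1},\dots,P_{a_d}],\qquad a_i=\lambda_i+d-i.
\end{equation}
We call $\lambda$ \emph{full} if $\lambda_d\ge1$, that is, if $P_0$ does not occur in~\eqref{weylchar}.

\subsection{Twisted cohomology}
If $M$ is orientable, then $\Gamma\subset G=\SO_0(n,1)$, and $V_\lambda$ defines a local system on $M$.

We use the following result of Vogan and Zuckerman~\cite[Section~5]{VZ}. Let $K=\SO(n)$ and let $\mathfrak g=\mathfrak k+\mathfrak p$ be the complexified Cartan decomposition. If an irreducible unitary representation $\pi$ of $G$ has $H^*(\mathfrak g,K;\pi\otimes V_\lambda)\ne0$, then there is a $\theta$-stable parabolic subalgebra $\mathfrak l+\mathfrak u$ such that an extremal weight of $V_\lambda$ is orthogonal to all roots of $\mathfrak l$, and
$$
H^i(\mathfrak g,K;\pi\otimes V_\lambda)\cong\Hom_{\mathfrak l\cap\mathfrak k}\big(\Lambda^{i-R}(\mathfrak l\cap\mathfrak p),\C\big),\qquad R=\dim(\mathfrak u\cap\mathfrak p).
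$$
The non-compact roots of $\mathfrak{so}(2d,1)$ are the short roots $\pm e_j$. If $\lambda$ is full, no extremal weight has a zero coordinate, so $\mathfrak l\cap\mathfrak p=0$ and $R=d$. Thus for full $\lambda$ the cohomology vanishes outside degree $d$.

\begin{lemma}\label{betti}
Let $M$ be an orientable hyperbolic manifold of dimension $n=2d$, and let $\lambda$ be full. Then
$$
\sum_i\dim H^i(M;V_\lambda)\le 8^n\,|\chi(M)|\dim V_\lambda .
$$
\end{lemma}

\begin{proof}
Write $V=V_\lambda$ and $h^i=\dim H^i(M;V)$. Suppose that there is a non-zero square-integrable harmonic $i$-form with values in $V$. By Kuga's lemma, it is an element of $\Hom_K(\Lambda^i\mathfrak p,L^2(\Gamma\backslash G)\otimes V)$ on which the Casimir operator of $L^2(\Gamma\backslash G)$ has the same eigenvalue as on $V$. Decomposing $L^2(\Gamma\backslash G)$ into a direct integral, we find an irreducible unitary $\pi$ with this eigenvalue and with $\Hom_K(\Lambda^i\mathfrak p,\pi\otimes V)\ne0$. The latter space equals $H^i(\mathfrak g,K;\pi\otimes V)$, see~\cite[Chapter~II]{BW}. Therefore $i=d$.

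The image of $H^i_c(M;V)$ in $H^i(M;V)$ embeds into the space of square-integrable harmonic forms. So, for $i\ne d$, the restriction $H^i(M;V)\to H^i(\partial M_0;V)$ is injective. Each component of $\partial M_0$ is finitely covered by an $(n-1)$-torus, so by transfer its total cohomology has dimension at most $2^{n-1}\dim V$. If $M$ has $\kappa\ge0$ cusps, we get $\sum_{i\ne d}h^i\le\kappa\,2^{n-1}\dim V$. As $\sum(-1)^ih^i=\chi(M)\dim V$, this gives
$$
\sum_ih^i\le\big(|\chi(M)|+2^n\kappa\big)\dim V .
$$
It remains to apply Lemma~\ref{cusps} and the inequality $1+\pi(n-1)2^{2n-1}\le8^n$.
\end{proof}

\section{Fixed point sets}
\label{sec fixed}

\subsection{Construction of a virtual character}
The Euler characteristics of the components of a fixed point set have different signs, and the values of a character on them oscillate. The next lemma removes both sources of cancellation.

\begin{lemma}\label{char}
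Let $n=2d\ge2$ and $q\ge2$. There is a real linear combination $\varphi=\sum c_\lambda\ch_\lambda$ of characters with full highest weights such that
\begin{itemize}
\item[(a)] $(-1)^{k/2}\varphi(h)\ge q^{-n}$ for every $h\in\SO(n)$ with $h^q=1$, where $k$ is the dimension of the subspace of $\R^n$ fixed by $h$;
\item[(b)] $\sum|c_\lambda|\dim V_\lambda\le q^{10n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the numbers $2\cos(2\pi j/q)$, $j\in\Z$, \emph{nodes}. Put
$$
\eta=1-\cos\frac{2\pi}q\in\left[\frac8{q^2},2\right],\qquad f(x)=2-\eta-x .
$$
Then $f(2)=-\eta$, and $f\ge\eta$ at all the other nodes. If $h^q=1$, then all the coordinates $x_j$ of $h$ are nodes, and exactly $k/2$ of them are equal to $2$. Thus the function
$$
\prod_{j=1}^df(x_j)=[fP_{d-1},\dots,fP_0]
$$
satisfies (a). It involves weights that are not full, so we correct it without changing its values at the nodes.

The function $1-\cos q\theta$ is a polynomial of degree $q$ in $x$ vanishing at every node. Its $d$-th power is orthogonal to $\cos\theta$ since $q\ge2$, so by Jensen's inequality
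$$
I=\int(1-\cos q\theta)^d\,d\mu=\frac1\pi\int_0^\pi(1-\cos q\theta)^d\,d\theta\ge1 .
$$
Let $B=(1-\cos q\theta)^d/I$. Then $\int B\,d\mu=1$, $\deg B=qd$, and $0\le B\le2^d$ on $[-2,2]$. Moreover, $B$ is divisible by $\prod_{j=1}^d(x-x_j)$ whenever all the $x_j$ are nodes. Define
$$
\beta_i=\int fP_{d-i}\,d\mu,\qquad Q_i=fP_{d-i}-\beta_iB,\qquad\varphi=[Q_1,\dots,Q_d].
$$
If all the $x_j$ are nodes, then $\varphi(x_1,\dots,x_d)=\prod f(x_j)$. This proves (a).

Write $Q_i=\sum_aQ_{ia}P_a$. By~\eqref{weylchar} we have $\varphi=\sum c_\lambda\ch_\lambda$, where $c_\lambda$ is the minor of the matrix $(Q_{ia})$ in the columns $a_1>\dots>a_d$. By construction $Q_{i0}=\int Q_i\,d\mu=0$, so only full weights occur.

To prove (b), denote by $\|Q\|$ the sum of the absolute values of the coefficients of $Q$ in the basis $\{P_a\}$. By~\eqref{rec}, $\|fP_a\|\le4$, $|\beta_i|\le4$, and at most two of the $\beta_i$ are non-zero. By orthonormality, $\|B\|\le(qd+1)2^d$. Hence
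$$
\sum|c_\lambda|\le\prod_i\|Q_i\|\le4^d(1+\|B\|)^2\le4^{n+1}(qd+1)^2\le q^{5n}.
$$

The columns of $(Q_{ia})$ with $a>d$ are all proportional to $(\beta_i)$, and those with $a>qd$ vanish. So $c_\lambda\ne0$ implies $\lambda_1\le qd$ and, if $d\ge2$, also $a_2\le d$, that is, $\lambda_2\le2$. The Young diagram of such a $\lambda$ consists of at most two columns and the rest of the first row. Therefore $V_\lambda$ is a summand of the tensor product of two exterior powers of $\C^{n+1}$ and one symmetric power of degree at most $qd$. It follows that
$$
\dim V_\lambda\le4^n\binom{qd+n}{n}\le(4eq)^n\le q^{5n},
$$
which proves (b).
\end{proof}

\subsection{Fixed Point Inequality}

\begin{theorem}[Fixed Point Inequality]\label{fixed}
Let $g$ be an orientation-preserving isometry of order $q\ge2$ of an orientable hyperbolic manifold $M$ of even dimension $n$. Then
$$
\sum_F|\chi(F)|\le q^{14n}\,|\chi(M)|,
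$$
where $F$ runs over the components of the fixed point set of $g$.
\end{theorem}

\begin{proof}
The lifts of $g$ to $\H^n$ belong to $\SO_0(n,1)$, so the cyclic group generated by $g$ acts on each local system $V_\lambda$. Every component $F$ has even dimension. Let $h_F\in\SO(n)$ be the differential of $g$ at a point of $F$; its eigenvalues do not depend on the point. The trace of $g$ on the fiber of $V_\lambda$ over this point equals $\ch_\lambda(h_F)$. Applying the Hopf trace formula to an equivariant triangulation of $M_0$, we obtain the Lefschetz formula
$$
\sum_i(-1)^i\tr\big(g\mid H^i(M;V_\lambda)\big)=\sum_F\chi(F)\ch_\lambda(h_F).
$$
Since $g$ has finite order, for full $\lambda$ the left-hand side is bounded in absolute value by $8^n|\chi(M)|\dim V_\lambda$, by Lemma~\ref{betti}. Summing with the coefficients $c_\lambda$ of Lemma~\ref{char}, we get
$$
\Big|\sum_F\chi(F)\varphi(h_F)\Big|\le8^nq^{10n}|\chi(M)|.
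$$
By~\eqref{GB}, the sign of $\chi(F)$ is $(-1)^{\dim F/2}$; this is also true if $F$ is a point. Hence $\chi(F)\varphi(h_F)\ge q^{-n}|\chi(F)|$ for every $F$. As $8\le q^3$, the theorem follows.
\end{proof}

\begin{cor}\label{fixed-cor}
Let $g$ be an isometry of order $q\ge2$ of a hyperbolic manifold $M$ of even dimension $n$, and let $F$ be an even-dimensional component of its fixed point set. Then $|\chi(F)|\le q^{15n}|\chi(M)|$.
\end{cor}

\begin{proof}
The differential of $g$ has determinant $1$ along $F$. If $M$ is orientable, Theorem~\ref{fixed} applies. Otherwise we apply it to the orientation-preserving lift of $g$ to the orientation double cover. This lift has order $q$, and a component of its fixed point set covers $F$.
\end{proof}

\section{Collars of totally geodesic submanifolds}
\label{sec collar}

In this section the parity of $n$ is arbitrary. Let $F\subset M$ be a non-empty properly embedded totally geodesic submanifold of finite volume and of dimension $k$, where $3n/4\le k<n$; in particular, $n\ge4$. We allow $F$ to have several components. Its preimage $Y\subset\H^n$ is a locally finite union of pairwise disjoint $k$-planes, which we call \emph{sheets}. A point of $F$ is \emph{$t$-crowded} if its lift lies within distance $t$ of a sheet not containing it.

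\begin{theorem}[Collar Property]\label{collar}
There are absolute constants $\varepsilon,\gamma>0$ and $0<\delta\le1/4$ such that for all $M$ and $F$ as above
\begin{itemize}
\item[(a)] the set of $\varepsilon$-crowded points of $F$ has volume at most $2^{-n}\vol(F)$;
\item[(b)] if $n-k\le\delta n$, then $v(M)\ge e^{\gamma n}v(F)$.
\end{itemize}
\end{theorem}

The idea is to count pairs of points of $Y$ at distance at most $t$. Up to a factor exponential in $n$, their total measure cannot decay faster than $t^n$ as $t\to0$. The part coming from different sheets decays at least like $t^{2k-1}$. So at some universal scale most pairs lie on one sheet.

\subsection{Counting pairs}
Let $\sigma$ be the $k$-dimensional volume on $Y$, and let $B(x,t)$ denote a closed ball in $\H^n$. For $y\in F$ denote by $\tilde y$ a lift, and by $\Pi_y$ the sheet containing $\tilde y$. Put
$$
A(t)=\int_F\sigma\big(B(\tilde y,t)\big)\,dy,\qquad
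A'(t)=\int_F\sigma\big(B(\tilde y,t)\setminus\Pi_y\big)\,dy,
$$
$$
N(t)=\int_F\#\{\text{sheets }\Pi'\ne\Pi_y:\ \dist(\tilde y,\Pi')\le t\}\,dy .
$$
Thus $A(t)=b_k(t)\vol(F)+A'(t)$.

\begin{lemma}\label{finite}
$A(1)$ is finite.
\end{lemma}

\begin{proof}
The integrand is locally bounded, so we only need to consider the cusps of $F$. Take a sufficiently deep cusp neighborhood of $M$ and lift it to $\{h>1\}$. The sheets meeting this horoball are the vertical half-planes over a periodic, locally finite family of affine $(k-1)$-planes in $\R^{n-1}$. For $h\ge e$, this family has $(k-1)$-volume $O(h^{n-1})$ in a Euclidean ball of radius $O(h)$. Hence $\sigma(B(\tilde y,1))=O(h^{n-k})$ if $\tilde y$ has height $h$. The volume element of a sheet is $h^{-k}\,dz\,dh$, where $z$ ranges over a compact quotient. The integral converges since $2k-n\ge2$.
\end{proof}

\begin{lemma}\label{doubling}
$A(1)\le(201/t)^nA(t)$ for $0<t\le1$.
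\end{lemma}

\begin{proof}
The function $u_r(x)=\sigma(B(x,r))$ descends to $M$. Unfolding its square, we have
$$
\|u_r\|^2_{L^2(M)}=\int_F\int_Y\vol\big(B(\tilde y,r)\cap B(y',r)\big)\,d\sigma(y')\,dy .
$$
Therefore $\|u_2\|^2\ge b_n(1)A(1)$ and $\|u_{t/2}\|^2\le b_n(t/2)A(t)$. Further,
$$
b_n(t/2)\,u_2(x)\le\int_{B(x,3)}u_{t/2},
$$
and averaging over balls does not increase the norm in $L^2(M)$. So $b_n(t/2)\|u_2\|\le b_n(3)\|u_{t/2}\|$. By~\eqref{balls} we conclude that
$$
A(1)\le\frac{b_n(3)^2}{b_n(1)\,b_n(t/2)}\,A(t)\le\left(\frac{2\sinh^23}{t}\right)^nA(t),
$$
and $2\sinh^23<201$.
\end{proof}

\begin{lemma}\label{scaling}
For $0<t\le1/2$ we have
$$
N(t)\le(2t)^{k-1}\frac{A(1)}{b_k(1/2)},\qquad A'(t)\le(2t)^{2k-1}A(1).
$$
\end{lemma}

\begin{proof}
Let $\Pi\ne\Pi'$ be sheets, let $\Lambda\subset\Gamma$ be the subgroup preserving both of them, and let $D(y)=\dist(y,\Pi')$ for $y\in\Pi$. Put $\rho=1/(2t)\ge1$. We claim that there is a diffeomorphism $\Phi$ of $\Pi$ which commutes with $\Lambda$, has Jacobian at least $\rho^{k-1}$, and satisfies $\sinh D(\Phi y)\le\rho\sinh D(y)$.

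Suppose first that $\Pi$ and $\Pi'$ have no common ideal point. Then $D$ is proper, so $\Lambda$ is trivial and $D$ attains its minimum at some point $o$. Write the points of $\Pi$ in the hyperboloid model as $(\sqrt{1+|z|^2},z)$, $z\in\R^k$, with $o=(1,0)$. The function $\sinh^2D$ is the restriction of a non-negative quadratic form $Q$, namely of the squared length of the component orthogonal to $\Pi'$. As $o$ is a critical point,
$$
\sinh^2D=Q(o)(1+|z|^2)+Q(0,z).
$$
The volume element is $dz/\sqrt{1+|z|^2}$, so $\Phi(z)=\rho z$ has the required properties.

If the sheets have a common ideal point, it is unique, and we place it at $\infty$. Then $\Pi$ and $\Pi'$ are vertical half-planes over disjoint affine subspaces $L,L'\subset\R^{n-1}$. The group $\Lambda$ preserves the positive distance between $L$ and $L'$, so it acts by Euclidean isometries. We have $\sinh D(z,h)=|z-L'|/h$, where $|z-L'|$ is the Euclidean distance, and the volume element is $h^{-k}\,dz\,dh$. So we can take $\Phi(z,h)=(z,h/\rho)$. This proves the claim.

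Since $\rho\sinh t\le\sinh(1/2)$, the claim gives
$$
\vol\big(\{D\le t\}/\Lambda\big)\le(2t)^{k-1}\vol\big(\{D\le1/2\}/\Lambda\big).
$$
Summing over the $\Gamma$-orbits of ordered pairs of distinct sheets, we get $N(t)\le(2t)^{k-1}N(1/2)$. Finally,
$$
b_k(1/2)N(1/2)\le A'(1)\le A(1),\qquad A'(t)\le b_k(t)N(t),\qquad b_k(t)\le(2t)^kb_k(1/2),
$$
and both inequalities follow.
\end{proof}

\subsection{Proof of the Collar Property}

\begin{proof}[Proof of Theorem~\ref{collar}]
Note that $2k-1\ge5n/4$ and $k-1\ge n/2$. Let $t_0=\frac12\cdot804^{-4}$ and $C_0=201/t_0$. Then $C_0^n(2t_0)^{2k-1}\le2^{-n}$, so Lemmas~\ref{doubling} and~\ref{scaling} give
$$
A(1)\le C_0^n\,b_k(t_0)\vol(F)+2^{-n}A(1).
$$
By Lemma~\ref{finite} we can absorb the last term, and get $A(1)\le2C_0^n\,b_k(1/2)\vol(F)$. Define $\varepsilon$ by $\sqrt{2\varepsilon}=1/(4C_0)$. Using Lemma~\ref{scaling} again,
$$
N(\varepsilon)\le(2\varepsilon)^{n/2}\cdot2C_0^n\vol(F)\le2^{-n}\vol(F).
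$$
This proves (a).

Let $F_0$ be the set of points of $F$ which are not $\varepsilon$-crowded, so that $\vol(F_0)\ge\vol(F)/2$. The exponential map is injective on the normal vectors of length less than $\varepsilon/2$ based at $F_0$. Indeed, if two of them have the same image, lift them so that they end at the same point of $\H^n$. Their base points are at distance less than $\varepsilon$, so they lie on one sheet. Both vectors then describe the perpendicular from the endpoint to this sheet, and so they coincide.

Writing $j=n-k$, we obtain
$$
\vol(M)\ge\frac{\vol(F)}2\,s_{j-1}\int_0^{\varepsilon/2}\cosh^kt\,\sinh^{j-1}t\,dt
\ge\frac{\vol(F)}2\,s_{j-1}\Big(\frac\varepsilon4\Big)^j\cosh^k\frac\varepsilon4 .
$$
On the other hand,
$$
s_n=s_k\,s_{j-1}\int_0^{\pi/2}\cos^kt\,\sin^{j-1}t\,dt\le\frac\pi2\,s_k\,s_{j-1}.
$$
Hence
$$
v(M)\ge\Big(\frac{\varepsilon}{4\pi}\Big)^j\Big(\cosh\frac\varepsilon4\Big)^{3n/4}v(F).
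$$
Now (b) holds with $\gamma=\frac38\log\cosh\frac\varepsilon4$ and $\delta=\min\{1/4,\ \gamma/\log(4\pi/\varepsilon)\}$.
\end{proof}

\section{Actions of finite groups}
\label{sec groups}

\subsection{Groups with a fixed point}
We keep the constants $\gamma$ and $\delta$ of Theorem~\ref{collar}.

\begin{theorem}\label{isotropy}
Let $p$ be a prime, and let $E=(\Z/p)^r$, $r\ge2$, act faithfully on a hyperbolic manifold $M$ of even dimension $n$, fixing a point. Then
$$
\log|\chi(M)|\ge\frac\gamma4\,r^2-\frac{\gamma+15\log p}{\delta}\,n .
$$
\end{theorem}

\begin{proof}
Let $x$ be the fixed point. The representation of $E$ on $T_xM\otimes\C$ is faithful, so its weights contain a basis $w_1,\dots,w_r$ of the character group of $E$. Put $l=\lfloor r/2\rfloor$. We construct a chain of connected $E$-invariant totally geodesic submanifolds
$$
M=F_0\supset F_1\supset\dots\supset F_l\ni x
$$
of even dimensions $n_i$, such that $w_1,\dots,w_{r-2i}$ are weights of $T_xF_i\otimes\C$. In particular, $n_i\ge r-2i$.

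Suppose that $F_i$ is constructed, where $i<l$. The characters $w_1,\dots,w_{r-2i-2}$ and the determinant of the action on $T_xF_i$ span a space of dimension at most $r-2i-1$. So there is an element $g_i\in E$ which is annihilated by all of them, but not by all of $w_1,\dots,w_{r-2i}$. It acts on $F_i$ with order $p$. Let $F_{i+1}$ be the component through $x$ of the fixed point set of $g_i$ in $F_i$. It is $E$-invariant because $E$ is abelian. Its dimension is even because $g_i$ has determinant $1$ on $T_xF_i$, and it carries the weights $w_1,\dots,w_{r-2i-2}$.

Call the $i$-th step \emph{short} if $n_i-n_{i+1}\le\delta n_i$, and \emph{long} otherwise. By Theorem~\ref{collar}(b), formula~\eqref{GB} and Corollary~\ref{fixed-cor},
$$
\log|\chi(F_i)|-\log|\chi(F_{i+1})|\ \ge\
\begin{cases}
\gamma\,n_i&\text{if the step is short;}\\
-15\,n_i\log p&\text{if the step is long.}
\end{cases}
$$
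The dimension drops by at most $n$ in total, so the sum of the $n_i$ over the long steps is at most $n/\delta$. The sum over all the steps is at least
$$
\sum_{i=0}^{l-1}(r-2i)=l(r-l+1)\ge r^2/4 .
$$
Since $|\chi(F_l)|\ge1$, adding up the inequalities proves the theorem.
\end{proof}

\subsection{Ranks of symmetry groups}

\begin{theorem}\label{rank}
There is an absolute constant $C$ such that if $p$ is a prime and $(\Z/p)^s$ acts faithfully on a hyperbolic manifold $M$ of even dimension $n$, then
$$
s\le\ord_p\chi(M)+C\sqrt{n\log p+\log|\chi(M)|}.
$$
\end{theorem}

\begin{proof}
Let $r$ be the largest rank of the stabilizer of a point. By Theorem~\ref{isotropy},
$$
r\le C\sqrt{n\log p+\log|\chi(M)|}
$$
for an absolute constant $C$. Take an equivariant triangulation of $M_0$. The stabilizer of a simplex fixes its barycenter, so the size of every orbit of simplices is divisible by $p^{s-r}$. Hence $p^{s-r}$ divides $\chi(M)$.
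\end{proof}

\subsection{Weyl groups}

\begin{theorem}\label{weyl}
There is an absolute constant $c>0$ such that if $\Sym_m$, $m\ge2$, acts faithfully on a hyperbolic manifold $M$ of even dimension $n$, then
$$
|\chi(M)|\ge\left(\frac{c\,m^2}{(n+m)\log m}\right)^{m/2}.
$$
\end{theorem}

\begin{proof}
We may assume that $\log|\chi(M)|\le m\log m$, as otherwise the inequality holds for any $c\le\log2$. Take $C\ge1$ in Theorem~\ref{rank}, and put
$$
R=C\sqrt{(n+m)\log m}\ge1,\qquad T=m/R .
$$
For every prime $p\le m$, disjoint $p$-cycles generate a subgroup $(\Z/p)^{\lfloor m/p\rfloor}$ of $\Sym_m$. By Theorem~\ref{rank},
$$
\ord_p\chi(M)\ge\lfloor m/p\rfloor-R\ge m/p-2R .
$$
Suppose that $T\ge2$. The estimates of Mertens and Chebyshev,
$$
\sum_{p\le T}\frac{\log p}{p}\ge\log T-2,\qquad\sum_{p\le T}\log p\le2T,
$$
give
$$
\log|\chi(M)|\ge\sum_{p\le T}\Big(\frac mp-2R\Big)\log p\ge m(\log T-6).
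$$
The resulting inequality $|\chi(M)|\ge(e^{-6}T)^m$ is trivially true for $T<2$ as well. Thus we can take $c=e^{-12}C^{-2}$.
\end{proof}

\begin{cor}\label{weyl-cor}
Let a Weyl group $W$ of rank $m$ act faithfully on a hyperbolic manifold $M$ of even dimension $n$, and fix $\alpha>0$.
\begin{itemize}
\item[(a)] We have $m\le C'(\sqrt n+\log|\chi(M)|)$ for an absolute constant $C'$.
\item[(b)] If $W$ is irreducible and $m\ge\alpha n$, then $|\chi(M)|\ge|W|^{1/2-o(1)}$ as $n\to\infty$.
\item[(c)] If $W$ is irreducible and $m\ge(1+\alpha)n$, then $\vol(M)\ge n^{(\alpha/2-o(1))n}$ as $n\to\infty$.
\end{itemize}
\end{cor}

\begin{proof}
A Dynkin diagram is bipartite, so $W$ contains $\lceil m/2\rceil$ commuting simple reflections, and (a) follows from Theorem~\ref{rank} with $p=2$. If $W$ is irreducible, then it contains $\Sym_m$, and $\log|W|=m\log m+O(m)$. For $m\ge\alpha n$ Theorem~\ref{weyl} gives $\log|\chi(M)|\ge(\frac12-o(1))\,m\log m$, which is (b). To get (c), use~\eqref{GB} and $\log s_n=-\frac n2\log n+O(n)$.
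\end{proof}

\begin{remark}
The exponent $2$ in the term $r^2$ of Theorem~\ref{isotropy} cannot be increased. The Weyl group $B_n$, and hence $(\Z/2)^n$, acts with a fixed point on the quotient of $\H^n$ by the level $3$ congruence subgroup of $\mathrm{O}^+(n,1;\Z)$. By~\cite{RT}, these manifolds satisfy $\log|\chi|=O(n^2\log n)$.

We do not expect the exponent $1/2$ in Corollary~\ref{weyl-cor}(b) to be sharp. It appears because Theorem~\ref{rank} gives no information on the primes larger than $\sqrt m$. The constants $c$, $\gamma$ and $\delta$ are effective but very small, so our results say nothing about the particular manifolds of~\cite{FT}.
\end{remark}

\section{Odd dimensions}
\label{sec odd}

In the construction of~\cite{FT} the generators of the Weyl group act as local reflections. For actions of this kind the parity of the dimension does not matter.

\begin{theorem}\label{odd}
Let $\Sym_{m+2}$, $m\ge2$, act faithfully on a hyperbolic manifold $M$ of odd dimension $n\ge1/\delta$. Suppose that the fixed point set of a transposition contains a hypersurface. Then
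$$
\frac{2\vol(M)}{s_n}\ge\left(\frac{c\,m^2}{(n+m)\log m}\right)^{m/2}.
$$
\end{theorem}

\begin{proof}
Let $\tau$ be the transposition, and let $F$ be the union of the $(n-1)$-dimensional components of its fixed point set. By Theorem~\ref{collar}(b), $v(M)\ge v(F)=|\chi(F)|$.

The subgroup $\Sym_m$ permuting the points not moved by $\tau$ acts on $F$. The only non-trivial isometry of $M$ fixing a component of $F$ pointwise is $\tau$. Hence the stabilizer in $\Sym_m$ of a point of $F$ acts faithfully on the component $F'$ containing this point. All components have Euler characteristics of the same sign, so $|\chi(F')|\le|\chi(F)|$. Therefore the proof of Theorem~\ref{rank} applies to the possibly disconnected manifold $F$, and so does the proof of Theorem~\ref{weyl}. This gives the required bound for $|\chi(F)|$.
\end{proof}

\begin{remark}
We are unable to remove the assumption on the transposition. In odd dimensions we have no analogue of the Fixed Point Inequality. Moreover, for free actions one would need a good lower bound on the volume of an arbitrary odd-dimensional hyperbolic manifold, replacing the integrality of the Euler characteristic.
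\end{remark}

\begin{thebibliography}{Be14}

\bibitem[AW]{AW} I.~Adeboye and G.~Wei, \emph{On volumes of hyperbolic orbifolds}, Algebr. Geom. Topol. 12 (2012), 215--233.

\bibitem[BM]{BM} M.~Barot and R.~Marsh, \emph{Reflection group presentations arising from cluster algebras}, Trans. Amer. Math. Soc. 367 (2015), 1945--1967.

\bibitem[Ba]{Ba} A.~Basmajian, \emph{Tubular neighborhoods of totally geodesic hypersurfaces in hyperbolic manifolds}, Invent. Math. 117 (1994), 207--225.

\bibitem[Be04]{Be04} M.~Belolipetsky, \emph{On volumes of arithmetic quotients of $\mathrm{SO}(1,n)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 749--770.

\bibitem[Be14]{Be14} M.~Belolipetsky, \emph{Hyperbolic orbifolds of small volume}, Proceedings of the ICM, Seoul, 2014; arXiv:1402.5394.

\bibitem[BB]{BB} M.~Belolipetsky and M.~Bridgeman, \emph{Lower bounds for volumes and orthospectra of hyperbolic manifolds with geodesic boundary}, arXiv:2006.12290.

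\bibitem[BC]{BC} M.~Belolipetsky and T.~Cheetham-West, \emph{Normalizers of lattices and isometry groups of arithmetic hyperbolic manifolds}, arXiv:2607.28949.

\bibitem[BE]{BE} M.~Belolipetsky and V.~Emery, \emph{Hyperbolic manifolds of small volume}, Doc. Math. 19 (2014), 801--814.

\bibitem[BL]{BL} M.~Belolipetsky and A.~Lubotzky, \emph{Finite groups and hyperbolic manifolds}, Invent. Math. 162 (2005), 459--472.

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BK]{BK} M.~Bridgeman and J.~Kahn, \emph{Hyperbolic volume of manifolds with geodesic boundary and orthospectra}, Geom. Funct. Anal. 20 (2010), 1210--1230.

\bibitem[FT]{FT} A.~Felikson and P.~Tumarkin, \emph{Coxeter groups, quiver mutations and geometric manifolds}, J. Lond. Math. Soc. (2) 94 (2016), 38--60; arXiv:1409.3427.

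\bibitem[GS]{GS} K.~Grove and C.~Searle, \emph{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra 91 (1994), 137--142.

\bibitem[Ke]{Ke} R.~Kellerhals, \emph{Volumes of cusped hyperbolic manifolds}, Topology 37 (1998), 719--734.

\bibitem[KZ]{KZ} R.~Kellerhals and T.~Zehrt, \emph{The Gauss--Bonnet formula for hyperbolic manifolds of finite volume}, Geom. Dedicata 84 (2001), 49--62.

\bibitem[KS]{KS} A.~Kolpakov and L.~Slavich, \emph{Symmetries of hyperbolic $4$-manifolds}, Int. Math. Res. Not. (2016), 2677--2716.

\bibitem[Mi]{Mi} Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology 33 (1994), 613--629.

\bibitem[RT]{RT} J.~Ratcliffe and S.~Tschantz, \emph{Volumes of integral congruence hyperbolic manifolds}, J. Reine Angew. Math. 488 (1997), 55--78.

\bibitem[RS]{RS} J.~Rohlfs and B.~Speh, \emph{Automorphic representations and Lefschetz numbers}, Ann. Sci. \'Ecole Norm. Sup. (4) 22 (1989), 473--499.

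\bibitem[Sa]{Sa} I.~Samet, \emph{On the number of finite subgroups of a lattice}, arXiv:1209.2484.

\bibitem[VZ]{VZ} D.~Vogan and G.~Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984), 51--90.

\bibitem[Wi]{Wi} B.~Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

\end{thebibliography}

\end{document}
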